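# The fractional Calderón problem with unknown variable order and unknown Lipschitz geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that partial exterior measurements for $L^{s(x)}+q$ determine simultaneously the underlying manifold, the anisotropic operator $L$, the domain, the variable order $s(x)$ and the potential $q$. The order is assumed constant where one measures. The manifold is complete, with no assumption on its curvature or its geometry at infinity. The coefficients of $L$ need only be locally Lipschitz, and the theorem fails for Hölder coefficients in dimensions $n\ge3$. The proof rests on two further results: an entanglement principle for a continuum of orders, and the solution of Gel'fand's inverse problem for arbitrary complete Lipschitz metrics.

## 1. Results

### 1.1 Setting

A *weighted manifold* $(M,g,m)$ is a connected smooth manifold without boundary, of dimension $n\ge2$, with a complete Riemannian metric $g$ and a measure $m$ of positive density. We assume only that $g$ and the density are **locally Lipschitz**.

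Let $L\ge0$ be the self-adjoint operator on $L^2(M,m)$ obtained by closing the form $\int|\nabla u|_g^2\,dm$ on $C_c^\infty(M)$, and let $H^1$ be its form domain. Examples are $-\Delta_g$ and uniformly elliptic operators $-\operatorname{div}(A\nabla)$ on $\mathbb R^n$, for which $g=A^{-1}$ and $m=dx$. We write
$$\langle u,v\rangle=\int uv\,dm,\qquad R_\lambda=(L+\lambda)^{-1}.$$

An *isomorphism* of weighted manifolds is a bijection $\Phi$ preserving distance and measure. By [Ty], it is a $C^1$ diffeomorphism with $\Phi^*g_2=g_1$, and it is smooth if the metrics are.

For a measurable function $s$ with values in a compact subset of $(0,1)$, define
$$L^{s(\cdot)}u=\frac{\sin\pi s}{\pi}\int_0^\infty\lambda^{s-1}LR_\lambda u\,d\lambda,\qquad u\in\operatorname{Dom}L. \tag{1}$$
The integral converges absolutely in $L^2$. For constant $s$ it gives the spectral power. For $L=-\Delta$ on $\mathbb R^n$ it gives the variable-order fractional Laplacian, with symbol $|\xi|^{2s(x)}$.

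Fix a nonempty connected open set $O\subset M$, the accessible region. We consider
$$P=\sum_{k=1}^N b_k(x)L^{s_k(x)},\qquad p(x,z)=\sum_{k=1}^N b_k(x)z^{s_k(x)},$$
of one of two types.

* **(V)** The $b_k$ and $s_k$ are Lipschitz on $M$ and constant on $O$. The $s_k$ take values in a compact subset of $(0,1)$, $\inf b_k>0$, and $\sum b_k=1$. Some normalization is necessary, since multiplying an equation by a function does not change its solutions.
* **(C)** The $b_k\in\mathbb C\setminus\{0\}$ and the nonintegers $0<s_1<\dots<s_N$ are constants. If $s_N>1$, we assume that $g$ and $m$ are smooth.

Let $\Omega\subset M$ be any open set disjoint from $O$, and let $q\in L^\infty(\Omega;\mathbb C)$. For $f\in C_c^\infty(O)$, consider
$$(P+q)u_f=0\ \text{ in }\Omega,\qquad u_f=f\ \text{ outside }\Omega. \tag{2}$$
We always assume that (2) is well posed in the weak sense of Section 2.2. For bounded $\Omega$, this is the usual assumption that $0$ is not a Dirichlet eigenvalue. The exterior Dirichlet-to-Neumann form is
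$$\Lambda(f,h)=\langle Pu_f,h\rangle,\qquad f,h\in C_c^\infty(O).$$

To recover variable orders we use the following condition.

* **(E)** The component of $M\setminus\overline\Omega$ containing $O$ has compact complement.

It holds on every closed manifold, and whenever $\Omega$ is bounded with connected exterior.

### 1.2 Statements

**Theorem A.** Let $(M_j,g_j,m_j,P_j,\Omega_j,q_j)$, $j=1,2$, be as above, with a common accessible region $O$ on which $g_1=g_2$ and $m_1=m_2$. Let $W_1,W_2\subset O$ be nonempty open sets, and suppose that
$$\Lambda_1(f,h)=\Lambda_2(f,h)\qquad\text{for all }f\in C_c^\infty(W_1),\ h\in C_c^\infty(W_2).$$

(a) There is an isomorphism $\Phi:M_1\to M_2$ equal to the identity on $O$, and $p_1=p_2$ on $O$.

(b) Suppose that both operators are of type (C), or that (E) holds for $j=1,2$. Then $\Phi(\Omega_1)=\Omega_2$ up to a null set, and
$$p_1(x,\cdot)=p_2(\Phi(x),\cdot)\ \text{ for }x\in\Omega_1,\qquad q_1=q_2\circ\Phi\ \text{ a.e. in }\Omega_1.$$

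(c) Suppose that $m_j$ is the Riemannian volume, $P_j=(-\Delta_{g_j})^{s_j(\cdot)}$ is of type (V), and $W_1=W_2=O$. Then the metrics and measures need not be assumed equal on $O$.

In particular, for $P_j=L_j^{s_j(\cdot)}$, part (b) gives $s_1=s_2\circ\Phi$ in $\Omega_1$. The two main ingredients are the following.

**Theorem B (Gel'fand's problem for Lipschitz metrics).** Let two weighted manifolds share a nonempty open set $O$ on which their metrics and measures agree. Suppose that $e^{-tL_1}f=e^{-tL_2}f$ on $O$ for all $t>0$ and $f\in L^2(O)$. Equivalently, $R^1_\lambda f=R^2_\lambda f$ on $O$ for all $\lambda>0$. Then there is an isomorphism $\Phi$ equal to the identity on $O$, and $u\mapsto u\circ\Phi^{-1}$ intertwines $L_1$ and $L_2$.

**Theorem C (entanglement for variable orders).** Let $E\subset M$ be a connected open set with compact complement, and let $W\subset E$ be nonempty and open. Let $s_1,\dots,s_N$ be measurable functions with values in a compact interval $I\subset(0,1)$. Let $u_1,\dots,u_N\in L^2(M)$ vanish on $E$, and suppose that
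$$\sum_k\langle L^{s_k(\cdot)}f,u_k\rangle=0$$
for every $f\in\operatorname{Dom}L$ with compact support in $W$. Then $\sum_k\varphi(s_k)u_k=0$ for every $\varphi\in C(I)$.

The regularity assumption is optimal in the Hölder scale.

**Proposition D.** For $n\ge3$, Theorems A(a) and B are false if "locally Lipschitz" is replaced by "locally Hölder of every exponent less than one".

### 1.3 Previous results and what is new

*Known geometry.* Ghosh–Salo–Uhlmann [GSU] recovered $q$ for the fractional Laplacian, and Ghosh–Lin–Xiao [GLX] did so for a known $L$. Entanglement was introduced by Feizmohammadi–Krupchyk–Uhlmann [FKU1] and extended to $\mathbb R^n$ in [FL]. Lin–Liu [LL] found its sharp form and recovered finitely many constant orders, together with $q$, for a known smooth $L$. Theorem C extends their exterior principle from finitely many orders in $(0,1)$ to a continuum. Their counterexamples show that the hypothesis on $E$ cannot be dropped from it.

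*Unknown geometry.* For one known constant order and no potential, smooth manifolds were recovered from source-to-solution data in [FGKU, CO]. Exterior data were treated in [FGKRSU], for smooth metrics on $\mathbb R^n$ that are Euclidean near infinity, a known smooth domain, and $q=0$. On closed manifolds, a smooth metric and a smooth potential were recovered together in [FKU1] under geometric assumptions, and in [FKU2] without them. The paper [FKU2] also announces a forthcoming treatment of the corresponding Euclidean exterior problem, and I claim no priority for that case.

*Gel'fand's problem.* The smooth case is due to Belishev–Kurylev [BK] together with Tataru [Ta]; see [HLOS] for complete manifolds. Metrics in the Zygmund class $C^2_*$ were treated in [AKKLT]. Honda–Lu [HL] reached Lipschitz metrics on compact spaces under a synthetic lower Ricci bound, which they use to prevent geodesics from branching. Theorem B needs no curvature bound and allows branching.

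To my knowledge, Theorem A is the first recovery of a spatially variable order from exterior data, even for $L=-\Delta$. It also appears to be the first recovery of an anisotropic geometry from such data when the orders or the domain are unknown, when the coefficients are only Lipschitz, or when the geometry at infinity is arbitrary.

Section 5 builds on two existing ideas: the resolvent moments of [LL], and the comparison in both the source and the receiver variable in [FKU2]. We combine them into one moment problem in two variables. Its solution is a measure whose singular part sees only $L$ and whose absolutely continuous part sees the equation in $\Omega$. Theorem B uses the boundary control method, with a rigidity lemma for equidistant partitions replacing uniqueness of geodesics. Theorem C uses the monodromy of $\lambda^{s(x)}$ around $\lambda=0$.

## 2. Preliminaries

### 2.1 Locality and moments

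We use two classical facts.

* *Elliptic unique continuation* [AKS]. If $v\in H^1_{\rm loc}$ solves $(L+\lambda)v=0$ on a connected open set and vanishes on a nonempty open subset, then $v=0$.
* *Finite propagation speed* (see [CS]). The function $\cos(t\sqrt L)u$ is supported within distance $|t|$ of $\operatorname{supp}u$.

For an open set $A$, let $\mathcal D(A)$ consist of the functions in $\bigcap_k\operatorname{Dom}L^k$ with compact support in $A$. This space is invariant under $L$ and depends only on the coefficients in $A$. It equals $C_c^\infty(A)$ if those coefficients are smooth.

The space $\mathcal D(A)$ is dense in $L^2(A)$. Indeed, let $\zeta\in C_c^\infty(\mathbb R)$ have integral one, and let $f\in L^2$ have compact support in $A$. Then $\int\zeta(t)\cos(\varepsilon t\sqrt L)f\,dt$ lies in $\mathcal D(A)$ for small $\varepsilon$, and tends to $f$.

Put
$$\rho_\lambda(x)=\frac1\pi\sum_k b_k(x)\sin(\pi s_k(x))\,\lambda^{s_k(x)}.$$
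Let $r(\lambda)$ be the value of $\rho_\lambda$ on $O$. It is analytic on $(0,\infty)$ and not identically zero. Let $P^0$ be the operator $P$ with $b_k$ and $s_k$ frozen at their values on $O$.

The next two lemmas are variants of lemmas in [LL].

**Lemma 2.1.** Let $f\in\mathcal D(M)$, and let $S$ be a Borel set at distance at least $d>0$ from $\operatorname{supp}f$. Then
$$\|1_SR_\lambda f\|\le\lambda^{-1}e^{-d\sqrt\lambda}\|f\|,\qquad 1_SPL^kf=-\int_0^\infty(-\lambda)^k\,1_S\rho_\lambda R_\lambda f\,d\lambda\quad(k\ge0).$$
The same holds for $P=L^{s(\cdot)}$ with $s$ measurable. If $k=0$ and all orders are less than one, it suffices that $f\in\operatorname{Dom}L$.

*Proof.* The estimate follows from finite speed and the formula
$$R_{\kappa^2}=\kappa^{-1}\int_0^\infty e^{-\kappa t}\cos(t\sqrt L)\,dt. \tag{3}$$
Locality and $R_\lambda L=1-\lambda R_\lambda$ give $1_SR_\lambda L^jf=(-\lambda)^j1_SR_\lambda f$. Insert this in (1). For a constant order $s=j+\alpha$ with $0<\alpha<1$, use $L^s=L^\alpha L^j$ and $\sin\pi s=(-1)^j\sin\pi\alpha$. ∎

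**Lemma 2.2.** Let $\nu$ be a complex measure on $[0,\infty)^2$ with $\int e^{c(\sqrt\lambda+\sqrt\mu)}\,d|\nu|<\infty$ for some $c>0$. If all moments of $\nu$ vanish, then $\nu=0$. The same holds in one variable.

*Proof.* The function $\int\cos(a\sqrt\lambda)\cos(b\sqrt\mu)\,d\nu$ is holomorphic for $|\operatorname{Im}a|,|\operatorname{Im}b|<c$. Its Taylor series at $0$ vanishes, so it is zero. For real $(a,b)$, it is the Fourier transform of the measure obtained by pushing $\nu$ forward under $(\sqrt\lambda,\sqrt\mu)$ and symmetrizing in each variable. ∎

### 2.2 The forward problem

We construct a Hilbert space $X$, continuously embedded in $L^2$, and a bounded bilinear form $\mathcal B$ on $X$ extending $\langle Pu,v\rangle$. For type (C), take $X=\operatorname{Dom}L^{s_N/2}$ and $\mathcal B(u,v)=\sum b_k\langle L^{s_k/2}u,L^{s_k/2}v\rangle$.

For type (V), let the orders lie in $[s_-,s_+]\subset(0,1)$. For large $\lambda$, put
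$$T=LR_\lambda,\qquad a=\rho_\lambda^{1/2},\qquad\eta=\lambda^{-1/2}\|\nabla\log a\|_\infty.$$
Then $c\lambda^{s_-}\le a^2\le\lambda^{s_+}$ and $\eta\le C\lambda^{-1/2}\log\lambda$. Fix $\lambda_0\ge2$ such that $\eta\le1/6$ for $\lambda\ge\lambda_0$.

As forms on $H^1$, we have $aLa^{-1}=L+B$, where
$$\langle Bu,v\rangle=\int\big(\nabla\log a\cdot(v\nabla u-u\nabla v)-|\nabla\log a|^2uv\big)\,dm.$$
Hence $K=R_\lambda^{1/2}BR_\lambda^{1/2}$ satisfies
$$|\langle Ku,v\rangle|\le\eta\|T^{1/2}u\|\|v\|+\eta\|u\|\|T^{1/2}v\|+\eta^2\|u\|\|v\|. \tag{4}$$
In particular $\|K\|\le3\eta\le1/2$. Since $aR_\lambda a^{-1}=R_\lambda^{1/2}(1+K)^{-1}R_\lambda^{1/2}$, we get
$$aTa^{-1}-T=\lambda R_\lambda^{1/2}\big(K-K^2(1+K)^{-1}\big)R_\lambda^{1/2}.$$
This operator therefore also satisfies (4), with $19\eta^2$ in place of $\eta^2$.

Define
$$[u]^2=\int_{\lambda_0}^\infty\|T^{1/2}au\|^2\,\frac{d\lambda}\lambda.$$
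Because $s_+<1$, we have $\int_{\lambda_0}^\infty\eta^2\|au\|^2\,d\lambda/\lambda\le C\|u\|^2$. The bound $\|T^{1/2}au\|\le\lambda^{-1/2}\|\nabla(au)\|$ then gives $[u]\le C\|u\|_{H^1}$. Let $X$ be the closure of $H^1$ in the Hilbert space $\{u\in L^2:[u]<\infty\}$, with squared norm $\|u\|^2+[u]^2$.

By (1), $\langle Pu,v\rangle=\int_0^\infty\langle aTa^{-1}(au),av\rangle\,d\lambda/\lambda$. The part $\lambda<\lambda_0$ is bounded on $L^2$. Cauchy–Schwarz therefore gives
$$\langle Pu,v\rangle=\int_{\lambda_0}^\infty\langle Tau,av\rangle\frac{d\lambda}\lambda+O\big([u]\|v\|+\|u\|[v]+\|u\|\|v\|\big).$$
So this form extends from $\operatorname{Dom}L$ to a bounded form $\mathcal B$ on $X$, and
$$\operatorname{Re}\mathcal B(u,\bar u)\ge\tfrac12[u]^2-C\|u\|^2.$$

Moreover $\|aTu\|\le\|T^{1/2}au\|+C\eta\|au\|$. Square and integrate this, and use that $\|Tu\|$ decreases in $\lambda$. We obtain $\|u-\lambda R_\lambda u\|\le C\lambda^{-s_-/2}\|u\|_X$ for large $\lambda$. By Rellich's theorem, $X\to L^2_{\rm loc}$ is compact. For type (C), the spectral theorem gives the same compactness and a Gårding inequality for $b_N^{-1}\mathcal B$.

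Let $X_0$ be the closure of $C_c^\infty(\Omega)$ in $X$, and put $\mathcal B_q(u,v)=\mathcal B(u,v)+\int_\Omega quv\,dm$. We call (2) *well posed* if $\mathcal B_q$ induces an isomorphism $X_0\to X_0'$. For bounded $\Omega$, the Fredholm alternative shows that this is equivalent to uniqueness for the homogeneous problem. For type (V), it holds for every $\Omega$ if $\operatorname{Re}q$ is large enough.

The solution $u_f\in f+X_0$ is defined by $\mathcal B_q(u_f,\cdot)=0$ on $X_0$, and $\Lambda(f,h)$ means $\mathcal B(u_f,h)$.

Define a bounded operator $G:L^2\to X_0$ by $\mathcal B_q(GF,v)=\langle F,v\rangle$ for all $v\in X_0$. Then
$$G=1_\Omega G1_\Omega,\qquad\ker G=\{F:F|_\Omega=0\},\qquad G(P+q)\phi=\phi\ \text{ for }\phi\in\mathcal D(\Omega). \tag{5}$$
Here we used that $\mathcal D(A)$ lies in the $H^1$-closure of $C_c^\infty(A)$, and equals $C_c^\infty(A)$ for smooth coefficients. For the same reason, the hypothesis of Theorem A extends to $f\in\mathcal D(W_1)$ and $h\in\mathcal D(W_2)$.

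Let $f$ and $h$ lie in $\mathcal D(O)$ or $C_c^\infty(O)$. Then $u_f=f-GPf$. Also $\mathcal B(v,h)=\langle v,P^0h\rangle$ for all $v\in X$, by density. Thus
$$\Lambda(f,h)=\langle P^0f,h\rangle-\langle GPf,P^0h\rangle. \tag{6}$$

## 3. Unique continuation for waves

The next proposition is a form of Tataru's theorem [Ta]; a Lipschitz version is also used in [HL]. Since the regularity matters here, we give a direct proof, using the Gaussian transform in time introduced by Robbiano [Ro].

**Proposition 3.1.** Let $A$ be a nonempty open set, $u\in L^2(M)$, and $w(t)=\cos(t\sqrt L)u$. If $w=0$ on $(-R,R)\times A$, then $u=0$ on $\{d(\cdot,A)<R\}$.

*Proof.* We may take $u$ real. Let $\tau(x)\in[0,\infty]$ be the supremum of the $T\ge0$ such that $w=0$ on $(-T,T)\times B$ for some neighbourhood $B$ of $x$. The function $\tau$ is lower semicontinuous, and $u=0$ on $\{\tau>0\}$. It suffices to prove
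$$\tau(x)\ge\tau(z)-d(x,z). \tag{7}$$

Fix $0<\delta<1$ and put $\vartheta=\sqrt{1+3\delta}$. Around any given point, choose a coordinate ball $B_0$ of small radius $R_0$, with $g=I$ at its centre. On $\mathbb R_y\times B_0$, the operator $\partial_y^2-L$ equals $\operatorname{div}(a\nabla\,\cdot)$ plus first-order terms with bounded coefficients. Here $a=\operatorname{diag}(1,g^{-1})$. Let $K$ bound the Lipschitz constant of $a$.

*Step 1: a Carleman estimate.* Let $\phi$ be smooth near a point $X_*\in\mathbb R\times B_0$. Assume that, at $X_*$:

* $0<|\nabla\phi|<R_0$;
* $\nabla\phi$ is an eigenvector of the Hessian $\phi''$ with eigenvalue $1+3\delta$;
* the other eigenvalues lie in $[-1-\delta,0]$.

We claim that, if $R_0$ is small in terms of $n,K,\delta$, then
$$\|e^{\kappa\phi}F\|_{H^1}\le C\|e^{\kappa\phi}(\partial_y^2-L)F\|_{L^2} \tag{8}$$
for all large $\kappa$ and all real $F\in H^2$ supported close enough to $X_*$.

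Put $v=e^{\kappa\phi}F$, $Y=a\nabla\phi$, $\beta=Y\cdot\nabla\phi$ and $\gamma=\Delta\phi(X_*)+2(1+2\delta)$. Then
$$e^{\kappa\phi}(\partial_y^2-L)F=Q_1v+\kappa Q_2v+O(|\nabla v|+\kappa|v|),$$
where $Q_1v=\operatorname{div}(a\nabla v)+\kappa^2\beta v$ and $Q_2v=-2Y\cdot\nabla v-\gamma v$. Integration by parts gives
$$\int Q_1v\,Q_2v=\int\Big(2a^{ij}\partial_iY^l\,\partial_jv\,\partial_lv+\big(\gamma a^{ij}-\partial_l(Y^la^{ij})\big)\partial_iv\,\partial_jv\Big)+\kappa^2\int\big(\operatorname{div}(\beta Y)-\gamma\beta\big)v^2.$$
Near $X_*$, both $a-I$ and $DY-\phi''$ are $O(KR_0)$. Up to an error $O(KR_0)(|\nabla v|^2+\kappa^2|\nabla\phi|^2v^2)$, the total integrand is therefore
$$2\phi''(\nabla v,\nabla v)+(\gamma-\Delta\phi)|\nabla v|^2+\kappa^2\big(2\phi''(\nabla\phi,\nabla\phi)-(\gamma-\Delta\phi)|\nabla\phi|^2\big)v^2.$$
At $X_*$ this is at least $2\delta(|\nabla v|^2+\kappa^2|\nabla\phi|^2v^2)$. So, for small $R_0$ and small support,
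$$\|Q_1v+\kappa Q_2v\|^2\ge2\kappa\int Q_1v\,Q_2v\ge c\kappa\big(\|\nabla v\|^2+\kappa^2\|v\|^2\big).$$
For large $\kappa$ this absorbs the remaining terms and proves (8).

*Step 2: crossing an annulus.* Let $0<T\le\varrho/\vartheta$ and $\varrho'=\varrho+T/\vartheta$. Suppose that $\overline B(z,\varrho')\subset B_0$ and that $\tau\ge T$ on the sphere $|x-z|=\varrho$. We claim that $u=0$ on the annulus $\varrho<|x-z|<\varrho'$.

Put $\psi(x)=\frac12\vartheta^2(\varrho'-|x-z|)^2$. The upper semicontinuous function $\psi-\tau^2/2$ is at most $0$ on both boundary spheres. If the claim fails, it attains a positive maximum $\ell$ at an interior point $x_*$, and $\tau(x_*)<\infty$. Define
$$\phi(y,x)=\psi(x)-\tfrac12(1+\delta)y^2-|x-x_*|^4.$$
This function satisfies the hypotheses of Step 1 at $X_*=(0,x_*)$. Indeed, $0<|\nabla\psi|\le\vartheta T\le\varrho$. The radial eigenvalue of $\psi''$ is $\vartheta^2$, and its tangential eigenvalues lie in $[-\vartheta T/\varrho,0]\subset[-1,0]$.

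For $\kappa\ge1$, set
$$F_\kappa(y,\cdot)=\int_{\mathbb R}e^{-\kappa(t-iy)^2/2}w(t)\,dt=\sqrt{2\pi/\kappa}\,\cosh(y\sqrt L)e^{-L/(2\kappa)}u.$$
This is a real $H^2_{\rm loc}$ solution of $(\partial_y^2-L)F_\kappa=0$. If $w=0$ on $(-T',T')\times B$, then
$$\|F_\kappa(y,\cdot)\|_{L^2(B)}\le Ce^{\kappa(y^2-T'^2)/2}. \tag{9}$$

Let $\chi$ be a cutoff with small support, equal to $1$ near $X_*$. For some $\eta>0$, on $\operatorname{supp}\nabla\chi$ we have
$$\phi+\tfrac12(y^2-\tau^2)\le\ell-\tfrac12\delta y^2-|x-x_*|^4\le\ell-3\eta.$$
Cover this compact set by finitely many small neighbourhoods, and apply (9) and Caccioppoli's inequality in each. This gives
$$\|e^{\kappa\phi}(\partial_y^2-L)(\chi F_\kappa)\|\le Ce^{\kappa(\ell-2\eta)}.$$
Now apply (8) and take the trace at $y=0$. Since $\phi(X_*)=\ell+\tau(x_*)^2/2$, on a small ball $B\ni x_*$ we obtain
$$\Big\|\int_0^\infty e^{-\kappa t^2/2}w(t)\,dt\Big\|_{L^2(B)}\le Ce^{-\kappa(\tau(x_*)^2/2+\eta)}.$$

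The integral is a Laplace transform in $\sigma=t^2/2$. A function whose Laplace transform is $O(e^{-\kappa\sigma_0})$ as $\kappa\to+\infty$ vanishes on $(0,\sigma_0)$; this is a classical consequence of Phragmén–Lindelöf. Hence $\tau(x_*)^2\ge\tau(x_*)^2+2\eta$, a contradiction.

*Step 3: iteration.* Suppose that $w=0$ on $(-R',R')\times B(z,\varrho)$, and let $T<\min(R',\varrho/\vartheta)$. Since
$$\cos(t\sqrt L)w(t_0)=\tfrac12\big(w(t_0+t)+w(t_0-t)\big),$$
Step 2 applies to $w(t_0)$ for $|t_0|<R'-T$, with any radius slightly less than $\varrho$. It gives $w=0$ on $(-R'+T,R'-T)\times B(z,\varrho+T/\vartheta)$, provided this ball lies in $B_0$.

Repeating with small steps yields $\tau(x)\ge\tau(z)-\vartheta|x-z|$ for $x,z\in\frac14B_0$. Thus every point has a neighbourhood in which $\tau(x)\ge\tau(z)-\vartheta^2d(x,z)$. Subdividing paths and letting $\delta\to0$ proves (7). ∎

**Corollary 3.2.** Let $A$ be a nonempty open set.

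(i) The closed span of $\{\cos(t\sqrt L)f:f\in L^2(A),\ |t|<R\}$ is $L^2(\{d(\cdot,A)<R\})$.

(ii) If $R_\lambda u=0$ on $A$ for all $\lambda$ in an open interval, then $u=0$. Equivalently, the functions $R_\lambda f$, with $f\in L^2(A)$ and $\lambda$ in that interval, span a dense subspace of $L^2(M)$.

*Proof.* In (i), one inclusion is finite speed, and the other follows from Proposition 3.1 by duality. In (ii), analyticity in $\lambda$ and (3) give $\cos(t\sqrt L)u=0$ on $A$ for all $t$. ∎

## 4. Proof of Theorem B

For a smooth metric, a point is determined by its distances to the points of $O$, because geodesics do not branch. The following lemma replaces that argument.

**Lemma 4.1.** Let $M$ be a connected manifold with a continuous Riemannian metric. Let $M$ be partitioned into compact sets, called classes, such that $d(\cdot,\Gamma)$ is constant on $\Gamma'$ for any two classes $\Gamma,\Gamma'$. If every point of some nonempty open set is a class, then every point of $M$ is a class.

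*Proof.* Write $x\sim x'$ for points in the same class. Let $Z$ be the interior of the set of points that are classes, and suppose that $Z$ has a boundary point. Let $\varepsilon>0$ be a small absolute constant. Near that boundary point, choose coordinates in which
$$(1+\varepsilon)^{-1}|x-y|\le d(x,y)\le(1+\varepsilon)|x-y|.$$
Take a point of $Z$ very close to the boundary point, and the largest Euclidean ball centred there that lies in $Z$. Translate and rescale so that this ball is $B(0,1)$. We may assume that the chart contains every point within distance $100$ of $0$. By maximality, there are distinct points $x_0\sim x_0'$ with $|x_0|<2$.

*Classes are small.* Let $x\sim x'$ with $|x|\le3$. Every $y$ with $|y|\le1/2$ is a class, so $d(x,y)=d(x',y)$. Hence $x'$ lies in the chart and
$$\big||x-y|^2-|x'-y|^2\big|\le C\varepsilon.$$
Subtracting the case $y=0$ gives $|(x-x')\cdot y|\le C\varepsilon$. Therefore
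$$|x-x'|\le C_0\varepsilon \tag{10}$$
with an absolute constant $C_0$.

*Nontrivial classes grow.* For such a pair, suppose that $\delta=|x-x'|>0$, and put $y=x+2(x-x')$. Let $D$ be the distance between the classes of $x$ and $y$, so that $D\le2(1+\varepsilon)\delta$. By hypothesis and compactness, there is $y'\sim y$ with $d(x',y')=D\le d(x,y')$.

Then $|y'-x'|\le3\delta$ and $|y'-x|\le4\delta$, and so
$$|y'-x'|^2-|y'-x|^2\le16\big((1+\varepsilon)^4-1\big)\delta^2\le\delta^2.$$
On the other hand, $|y-x'|^2-|y-x|^2=5\delta^2$. Subtracting gives $2(y-y')\cdot(x-x')\ge4\delta^2$. Hence $|y-y'|\ge2\delta$.

Starting from $(x_0,x_0')$, we obtain pairs $x_k\sim x_k'$ with separations $\delta_k$ satisfying
$$\delta_{k+1}\ge2\delta_k,\qquad|x_{k+1}-x_k|=2\delta_k.$$
If $|x_0|,\dots,|x_k|\le3$, then (10) gives $|x_{k+1}|\le2+4\delta_k\le2+4C_0\varepsilon\le3$. So the construction never stops and $\delta_k\to\infty$, contradicting (10). Hence $Z=M$. ∎

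*Proof of Theorem B.* The hypothesis says that the spectral measures of $L_1$ and $L_2$ agree on pairs of functions in $L^2(O)$. So $\varphi(L_1)f\mapsto\varphi(L_2)f$, for bounded Borel $\varphi$ and $f\in L^2(O)$, extends linearly to an isometry. By Corollary 3.2, it extends to a unitary operator
$$U:L^2(M_1)\to L^2(M_2).$$
This operator intertwines $L_1$ and $L_2$ and is the identity on $L^2(O)$.

Let $\widetilde M=M_1\sqcup M_2$. The Borel sets $A\subset\widetilde M$ with
$$U1_{A\cap M_1}=1_{A\cap M_2}U$$
form a $\sigma$-algebra $\Sigma$. The condition is equivalent to $UL^2(A\cap M_1)=L^2(A\cap M_2)$. In particular, a nonempty open set in $\Sigma$ meets both manifolds.

For a set $A$ meeting both manifolds, put $d_A(x)=d_j(x,A\cap M_j)$ for $x\in M_j$. Let $\mathcal C$ be the set of continuous real $\Sigma$-measurable functions on $\widetilde M$. Corollary 3.2(i) shows that
$$d_A\in\mathcal C\quad\text{for every nonempty open }A\in\Sigma. \tag{11}$$
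For $z\in O$, apply (11) to the two copies of a ball shrinking to $z$. It follows that the function $d_z$, equal to $d_j(\cdot,z)$ on $M_j$, lies in $\mathcal C$.

Declare $x\sim y$ if $a(x)=a(y)$ for all $a\in\mathcal C$, and let $\Gamma$ be the class of $x$. By second countability, $\Gamma=\bigcap_i\{a_i=a_i(x)\}$ for a sequence $a_i\in\mathcal C$. Fix $z\in O$ and put
$$a=|d_z-d_z(x)|+\sum_i2^{-i}\min\big(1,|a_i-a_i(x)|\big)\in\mathcal C.$$
The zero set of $a$ is $\Gamma$. Its closed sublevel sets are compact, by completeness. The open sets $A_\varepsilon=\{a<\varepsilon\}$ belong to $\Sigma$ and so meet both manifolds. Thus $\Gamma$ is compact and meets both manifolds, and $d_{A_\varepsilon}\to d_\Gamma$ pointwise. By (11), $d_\Gamma\in\mathcal C$. In particular, $d_\Gamma$ is constant on every class.

On each $M_j$, the classes therefore form a partition as in Lemma 4.1. The functions $d_z$ show that each point of $O$ is a class of this partition. By the lemma, each class in $\widetilde M$ is a pair $\{x,\Phi(x)\}$, where $\Phi:M_1\to M_2$ is a bijection fixing $O$ pointwise. Since each $d_\Gamma$ is constant on classes, $\Phi$ preserves distances.

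The $\Sigma$-measurability of $d_\Gamma$ gives $U1_S=1_{\Phi(S)}U$ for all balls $S\subset M_1$, and hence for all Borel sets. Define $\theta\in L^2_{\rm loc}(M_2)$ by $\theta=U1_K$ on $\Phi(K)$, for compact $K$. This definition is consistent.

If $\chi\in C_c^\infty(M_1)$ equals $1$ on an open set $B$, then $U\chi\in\operatorname{Dom}L_2$. On $\Phi(B)$ we have $U\chi=\theta$ and $L_2U\chi=UL_1\chi=0$. Thus $L_2\theta=0$ on $M_2$. Since $\theta=1$ on $O$, unique continuation gives $\theta\equiv1$.

Therefore $U1_K=1_{\Phi(K)}$ for every compact $K$. It follows that $\Phi$ preserves measure and that $Uu=u\circ\Phi^{-1}$. ∎

## 5. Proof of Theorem A(a)

In this section we use only formula (6) and the fact that $G$ is a bounded operator on $L^2(M\setminus O)$. The conclusion therefore does not depend on which well-posed linear problem is imposed outside $O$.

Shrink $W_1$ and $W_2$ to small coordinate balls with disjoint closures in $O$. Since $n\ge2$, the set $O\setminus\overline{W_1}$ is connected.

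For $f\in\mathcal D(W_1)$ and $h\in\mathcal D(W_2)$, define a measure $\nu$ on $(0,\infty)^2$ by
$$\int\varphi\,d\nu=\int_0^\infty\varphi(\lambda,\lambda)\,r(\lambda)\langle R_\lambda f,h\rangle\,d\lambda+\iint\varphi(\lambda,\mu)\,r(\mu)\langle G\rho_\lambda R_\lambda f,R_\mu h\rangle\,d\lambda\,d\mu.$$
The supports of $f$ and $h$ are at positive distance from each other and from $M\setminus O$. By Lemma 2.1, $\nu$ therefore has the integrability required in Lemma 2.2.

Since $\langle P^0L^kf,L^lh\rangle=\langle P^0L^{k+l}f,h\rangle$, formula (6) and Lemma 2.1 give
$$\Lambda(L^kf,L^lh)=-\int(-\lambda)^k(-\mu)^l\,d\nu\qquad(k,l\ge0).$$
The functions $L^kf$ and $L^lh$ are the same on both manifolds. Lemma 2.2 now gives $\nu_1=\nu_2$.

The first part of $\nu$ is carried by the diagonal, and the second is absolutely continuous. So the two parts agree separately. By continuity and density, for all $\lambda,\mu>0$, $f\in L^2(W_1)$ and $h\in L^2(W_2)$,
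$$r_1(\lambda)\langle R^1_\lambda f,h\rangle=r_2(\lambda)\langle R^2_\lambda f,h\rangle, \tag{12}$$
$$r_1(\mu)\langle G_1\rho^1_\lambda R^1_\lambda f,R^1_\mu h\rangle=r_2(\mu)\langle G_2\rho^2_\lambda R^2_\lambda f,R^2_\mu h\rangle. \tag{13}$$

Fix $0\ne f\in L^2(W_1)$. On $O$, the function $D_\lambda=r_1(\lambda)R^1_\lambda f-r_2(\lambda)R^2_\lambda f$ satisfies
$$(L+\lambda)D_\lambda=\big(r_1(\lambda)-r_2(\lambda)\big)f.$$
It vanishes on $W_2$ by (12), and hence on $O\setminus\overline{W_1}$ by unique continuation. Its extension by zero to $M_1$ therefore lies in $\operatorname{Dom}L_1$, and
$$D_\lambda=\big(r_1(\lambda)-r_2(\lambda)\big)R^1_\lambda f.$$
If $r_1\not\equiv r_2$, then $R^1_\lambda f=0$ on $W_2$ for an interval of $\lambda$. This contradicts Corollary 3.2(ii). So $r_1=r_2$, and linear independence of distinct powers gives $p_1=p_2$ on $O$.

It also follows that $D_\lambda=0$. The zeros of $r_1$ are isolated, so $R^1_\lambda f=R^2_\lambda f$ on $O$ for all $\lambda>0$ and $f\in L^2(W_1)$.

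Now let $h\in L^2(O)$. By symmetry of the resolvents, $R^1_\lambda h-R^2_\lambda h$ vanishes on $W_1$. It solves $(L+\lambda)v=0$ in $O$, so it vanishes on $O$. Theorem B gives the isomorphism $\Phi$. ∎

We now identify the two manifolds by $\Phi$. Then (13) and Corollary 3.2(ii) give
$$G_1\rho^1_\lambda R_\lambda f=G_2\rho^2_\lambda R_\lambda f\qquad(\lambda>0,\ f\in L^2(W_1)). \tag{14}$$

## 6. Entanglement and recovery of the coefficients

*Proof of Theorem C.* Put $F_\lambda=\sum_k\sin(\pi s_k)\lambda^{s_k}u_k$. Apply the hypothesis to $L^jf$, with $f\in\mathcal D(W)$ and $j\ge0$. Lemmas 2.1 and 2.2 show that $V_\lambda=R_\lambda F_\lambda$ vanishes on $W$ for every $\lambda>0$. Since $F_\lambda=0$ on $E$, unique continuation gives $V_\lambda=0$ on $E$. Consequently
$$V_\lambda=(L'+\lambda)^{-1}F_\lambda,\qquad L'=L+1_E.$$

We claim that $L'\ge c$ for some $c>0$. Otherwise there are $v_i\in H^1$ with $\|v_i\|=1$, $\|\nabla v_i\|\to0$ and $\|1_Ev_i\|\to0$. By Rellich's theorem, a subsequence converges in $L^2_{\rm loc}$ to a constant, which must be zero. Since $M\setminus E$ is compact, the norms of this subsequence tend to zero, a contradiction.

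The $L^2$-valued function
$$\zeta\longmapsto1_E\,(L'+e^\zeta)^{-1}\sum_k\sin(\pi s_k)\,e^{\zeta s_k}u_k$$
is therefore holomorphic in the half-plane $\operatorname{Re}\zeta<\log c$. It vanishes for real $\zeta$, so it vanishes identically.

Fix $0<\lambda<c$ and evaluate at $\zeta=\log\lambda+2\pi ij$, $j\in\mathbb Z$. We obtain
$$1_E\,(L'+\lambda)^{-1}\sum_k\varphi(s_k)u_k=0 \tag{15}$$
for the functions $\varphi(\sigma)=\sin(\pi\sigma)\lambda^\sigma e^{2\pi ij\sigma}$. These functions span a dense subspace of $C(I)$, because $I\subset(0,1)$. So (15) holds for every $\varphi\in C(I)$.

Fix $\varphi$ and put $u=\sum_k\varphi(s_k)u_k$. By (15), $(L'+\lambda)^{-1}u$ vanishes on $E$, and therefore equals $R_\lambda u$. This holds for all $0<\lambda<c$. Corollary 3.2(ii) gives $u=0$. ∎

*Proof of Theorem A(b).* Suppose first that both operators are of type (C). Then $P_1=P_2$ by part (a), and $\rho^j_\lambda=r(\lambda)$ is a scalar. Equation (14) and Corollary 3.2(ii) give $G_1=G_2$. Comparing kernels in (5) shows that $\Omega_1=\Omega_2$ up to a null set.

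Otherwise (E) holds, and at least one operator is of type (V). Since $p_1=p_2$ on $O$, both operators then satisfy the conditions in (V). Integrating (14) in $\lambda$ and using Lemma 2.1, we get $G_1P_1f=G_2P_2f$ for every $f\in\operatorname{Dom}L$ with compact support in $W_1$.

For $F\in L^2$, put $w_j=G_j^{\,t}F$, where the transpose is taken with respect to $\langle\cdot,\cdot\rangle$. Then $w_j$ vanishes outside $\Omega_j$, and
$$\langle P_1f,w_1\rangle-\langle P_2f,w_2\rangle=0. \tag{16}$$
This is a relation of the form in Theorem C, with the functions $b_{1,k}w_1$ and $-b_{2,k}w_2$ as the $u_k$.

We first identify the domains. Let $F$ vanish on $\Omega_2$, so that $w_2=0$. Apply Theorem C with $\varphi=1$, taking for $E$ the component of $M\setminus\overline{\Omega_1}$ that contains $O$. Since $\sum_kb_{1,k}=1$, it gives $w_1=0$. Thus $F$ annihilates the range of $G_1$, which contains $\mathcal D(\Omega_1)$ by (5). So $F$ vanishes on $\Omega_1$. By symmetry, $\Omega_1=\Omega_2$ up to a null set. In particular $\overline{\Omega_1}=\overline{\Omega_2}$.

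Theorem C now applies to (16) for every $F$, and gives
$$\Big(\sum_kb_{1,k}\varphi(s_{1,k})\Big)w_1=\Big(\sum_kb_{2,k}\varphi(s_{2,k})\Big)w_2\qquad(\varphi\in C(I)).$$
Taking $\varphi=1$ gives $w_1=w_2$, so $G_1=G_2$. By (5), the functions $w_1$ are dense in $L^2(\Omega_1)$. The two continuous sums in parentheses therefore agree on $\overline{\Omega_1}$ for every $\varphi$. Hence $p_1=p_2$ and $\rho^1_\lambda=\rho^2_\lambda$ there.

In both cases we have $G_1=G_2=:G$, and $P_1\phi=P_2\phi$ on $\Omega_1$ for all $\phi\in\mathcal D(\Omega_1\cap\Omega_2)$. For such $\phi$, (5) gives
$$G(P_1+q_1)\phi=\phi=G(P_2+q_2)\phi.$$
Hence $(q_1-q_2)\phi=0$. By density, $q_1=q_2$ almost everywhere. ∎

## 7. The metric on $O$, and sharpness

*Proof of Theorem A(c).* Let $s$ be the value of the order on $O$. In a chart in $O$, put $f_t=e^{itx\cdot\xi}\chi$, with $\xi\ne0$ and $\chi\in C_c^\infty$ real. By (6) and Lemma 2.1,
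$$\Lambda(f_t,\bar f_t)=\langle L^sf_t,\bar f_t\rangle+O(1)\qquad(t\to\infty).$$
For smooth $\beta$ with compact support in the chart,
$$(t^{-2}L+\lambda)(e^{itx\cdot\xi}\beta)=e^{itx\cdot\xi}(|\xi|_g^2+\lambda)\beta+O_{L^2}(t^{-1}).$$
Approximate $\chi/(|\xi|_g^2+\lambda)$ in $L^2$ by such $\beta$. It follows that, for each $\lambda>0$,
$$\big\|(t^{-2}L+\lambda)^{-1}f_t-(|\xi|_g^2+\lambda)^{-1}f_t\big\|\to0.$$
Apply (1) to the operator $t^{-2}L$. Since $\|t^{-2}Lf_t\|$ is bounded, dominated convergence gives
$$t^{-2s}\Lambda(f_t,\bar f_t)\longrightarrow\int|\xi|_g^{2s}\chi^2\sqrt{\det g}\,dx.$$
Thus $\Lambda$ determines $s$ and the matrix $(\det g)^{1/(2s)}g^{-1}$ on $O$. The determinant of this matrix is $(\det g)^{n/(2s)-1}$, and $n>2s$. So $\Lambda$ determines $g|_O$. ∎

*Proof of Proposition D.* We adapt the idea of [DKN] of turning a failure of unique continuation into a hidden gauge.

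Mandache [Ma] constructed a smooth real solution of $\operatorname{div}(A\nabla u)=0$ on $\mathbb R_t\times\mathbb T^2$ whose support, after a translation, is $\{t\le0\}$. The matrix $A$ is symmetric, uniformly elliptic, and Hölder of every exponent less than one. Adding flat periodic variables gives such a solution on $\mathbb R\times\mathbb T^{n-1}$.

On $M=(-1,\infty)\times\mathbb T^{n-1}$, put
$$\omega=1+(t+1)^{-2},\qquad g=\omega A^{-1},\qquad dm=\omega\,dt\,dx,\qquad O=\{t>0\}.$$
The metric $g$ is complete, $u$ is bounded on $M$, and $Lu=0$ weakly. For small $\varepsilon>0$, the function $\theta=1+\varepsilon u$ is positive and nonconstant, equals $1$ on $O$, and satisfies $L\theta=0$. For real $v\in C_c^\infty(M)$,
$$\int|\nabla(\theta v)|^2\,dm=\int|\nabla v|^2\theta^2\,dm+\int\nabla\theta\cdot\nabla(\theta v^2)\,dm=\int|\nabla v|^2\theta^2\,dm.$$
So $v\mapsto\theta v$ is a unitary equivalence between the operators of $(M,g,\theta^2m)$ and $(M,g,m)$. It is the identity on $L^2(O)$, preserves $C_c^\infty(\Omega)$, and commutes with potentials. The two weighted manifolds therefore have the same heat data on $O$. They also have the same Dirichlet-to-Neumann form for $L^s+1$, for every $0<s<1$ and every $\Omega$.

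Finally, the isometries of $(M,g)$ that fix $O$ pointwise form a compact group, by Arzelà–Ascoli. Its orbits satisfy the hypotheses of Lemma 4.1, so the group is trivial. Since $\theta^2m\ne m$, no isomorphism between the two weighted manifolds fixes $O$. ∎

**Scope.** The two examples in Proposition D differ in their measures. I do not know whether the metric alone is determined below Lipschitz regularity. I also do not know whether Theorem A holds for orders that vary on $O$, or whether (E) can be removed from part (b) for variable orders.
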